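\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RM}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cw}{\mathbf{c}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}[1]{\smallskip\noindent\textit{#1.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\alg}[1]{\begin{center}\fbox{\parbox{0.88\textwidth}{#1}}\end{center}}

\begin{document}

\title{Decoding Thresholds and Their Limits for Low-Rate Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed-Muller codes of fixed order $r\geq2$, length $n=2^m$, and distance $d$
are considered on a binary channel with crossover probability
$(1-\varepsilon)/2$. Dumer's recursive algorithm has complexity $O(n\log n)$
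and succeeds if $\varepsilon^{2^r}=cm/d$ with $c>\ln4$. We divide this
constant by four at the same complexity. With complexity $n^{2+o(1)}$ we
remove the factor $m$, and with polynomial complexity we reach
$\varepsilon^{2^r}=c/d$ for every constant $c>0$.

We then prove a converse for low-degree estimates. If $\varepsilon\leq
n^{-\alpha}$ and $\alpha>(r+2)/2^{r+2}$, then no polynomial of degree
$o(\log n)$ in the received symbols correlates with any information bit.
The same exponent is the exact limit for telling a noisy codeword from
pure noise by such polynomials. For decoding, it is tight within a factor
$(r+2)/(r+1)$, and for $r=2$ it equals the exponent $1/4$ of our algorithms.
\end{abstract}

\section{Introduction}

This paper asks how much noise an efficient decoder of a low-rate
Reed-Muller (RM) code can tolerate. The code $\RM{m}{r}$ consists of the
vectors $\cw(x)=(-1)^{f(x)}$, $x\in\F^m$, where $f$ is a Boolean polynomial
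of degree at most $r$. Its length and distance are
\[
n=2^m,\qquad d=2^{m-r}.
\]
Throughout, $r\geq2$ is fixed and $m\to\infty$. A received vector $y$ has
\textsf{residual} $\varepsilon$ if its symbols $y(x)=\pm1$ are independent
and $\E\,y(x)=\varepsilon\cw(x)$. This is the output of a binary symmetric
channel with crossover probability $(1-\varepsilon)/2$. An algorithm
\textsf{decodes with residual} $\varepsilon$ if its block error probability
on this channel vanishes for every transmitted codeword. Algorithms know
$\varepsilon$ and may be randomized. Complexity counts arithmetic
operations and random draws.

Earlier algorithms are of three kinds. \textsf{Majority decoding}
\cite{ree} was analyzed in \cite{kri}, where a residual of order
$(m/d)^{1/2^{r+1}}$ was obtained.

The second kind reduces the problem to \textsf{biorthogonal codes}. For
$r=2$, Sidel'nikov and Pershakov \cite{sid} obtained a residual of order
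$(m/d)^{1/4}$ with complexity $O(n^2m)$. Dumer
\cite[Theorem 2 and Corollary 3]{dum} proved that his recursive algorithm
$\Phi_r^m$ has complexity $O(n\log n)$ and decodes $\RM{m}{r}$ with residual
\begin{equation}
\varepsilon=(cm/d)^{1/2^r}\quad\text{for any constant }c>\ln4.
\label{dumer}
\end{equation}
List and projection decoders \cite{sak}, \cite{sha}, \cite{ye} do much
better in simulations. We know of no analysis of them, including the recent
ones \cite{ram}, \cite{fat}, that lowers the order of (\ref{dumer}).

The third kind is \textsf{algebraic}. The decoder of \cite{ssv} handles
orders up to $o(\sqrt m)$, but for fixed $r$ its residual is much larger
than (\ref{dumer}). All three kinds fall far short of maximum-likelihood
(ML) decoding, whose residual has order $m^{r/2}n^{-1/2}$ \cite{sid}.

Our first two theorems lower the residual (\ref{dumer}).\smallskip

\begin{theorem}\label{th1}
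Codes $\RM{m}{r}$ can be decoded with complexity $O(n\log n)$ and residual
\[
\varepsilon=(cm/d)^{1/2^r}\quad\text{for any constant }c>\tfrac14\ln4.
\]
\end{theorem}

\begin{theorem}\label{th2}
There is an absolute constant $C$ with the following property. Fix
$\delta>0$ and let $t=t(m)$ be an integer with $0\leq t\leq(1-\delta)m$.
Then codes $\RM{m}{r}$ can be decoded with complexity $n^{t+2}m^{O(r)}$ and
residual
\[
\varepsilon=(C2^{-t}/d)^{1/2^r}.
\]
\end{theorem}

Thus $t=0$ removes the factor $m$ at essentially the complexity of
\cite{sid}. A suitable constant $t$ decodes $\RM{m}{2}$ in polynomial time
with residual $cn^{-1/4}$, however small $c>0$ is.

Neither theorem changes the power of $n$ at polynomial complexity. One
would most like to reach the power $n^{-1/2}$ of ML decoding. The next
theorem rules this out for all estimates that are polynomials of low degree
in the received symbols. Examples are weighted sums of parity checks of
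bounded weight, and any bounded number of iterations of such sums. Below,
$\E_0$ and $\Var_0$ refer to a uniformly random vector in
$\{\pm1\}^n$.\smallskip

\begin{theorem}\label{th3}
For any $\alpha>(r+2)/2^{r+2}$ there is $\delta>0$ such that the following
holds for large $n$. Let $f$ be a uniformly random polynomial of degree at
most $r$, and let $y$ have residual $\varepsilon\leq n^{-\alpha}$. Then
every real polynomial $P$ of degree at most $\delta m$ satisfies
\begin{align}
|\E P(y)-\E_0P|&\leq n^{-\delta}(\Var_0P)^{1/2},\label{det}\\
|\E\,(-1)^{a(f)}P(y)|&\leq n^{-\delta}(\E P^2(y))^{1/2}\label{rec}
\end{align}
for every nonzero linear form $a(f)$ in the coefficients of $f$.
\end{theorem}\smallskip

Call $|\E\,\cw(0)P(y)|/(\E P^2(y))^{1/2}$ the \textsf{correlation} of $P$.
Let $\alpha_r$ be the supremum of those $\alpha$ for which polynomials of
bounded degree have nonvanishing correlation at residual
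$n^{-\alpha}$.\smallskip

\begin{corollary}\label{cor}
For every $r\geq2$,
\[
\frac{r+1}{2^{r+2}}<\alpha_r\leq\frac{r+2}{2^{r+2}}.
\]
Also, (\ref{det}) fails at residual $n^{-\alpha}$ for every
$\alpha<(r+2)/2^{r+2}$.
\end{corollary}\smallskip

The lower bound comes from majority voting over all parity checks of
minimum weight. For $r\geq3$, that rule beats the exponent $2^{-r}$, but it
has the much higher complexity $O(n^{r+2})$. We use it only to show that
Theorem \ref{th3} is nearly tight. Theorem \ref{th3} is not a lower bound
for all polynomial-time algorithms; we return to this in Section VII.

Theorem \ref{th1} keeps short lists at the biorthogonal codes and selects
among them by linearity. The linearity constraint was used in \cite{sid}
and \cite{sak}, and lists in \cite{sha}. Theorem \ref{th2} iterates a sum
over three-dimensional cubes, of the kind used in \cite{gow} and
\cite{akk}. The new point is that this sum amplifies an \textit{arbitrary}
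estimate of the codeword, so that the steps can be analyzed one at a time.
Theorem \ref{th3} belongs to the low-degree method \cite{kwb}, \cite{sw}.
Its main step is a sharp bound on the affine rank of the support of a dual
codeword, which we derive from a covering theorem of Brace and Daykin
\cite{bd}.

Section II describes two recursive steps. Section III proves Theorem
\ref{th1}. Sections IV and V prove Theorem \ref{th2}, and Section VI proves
Theorem \ref{th3} and Corollary \ref{cor}. Section VII lists open problems.

\section{Recursive steps}

A residual $\varepsilon$ can be lowered to any $\varepsilon'<\varepsilon$
by flipping each symbol with probability $(1-\varepsilon'/\varepsilon)/2$.
We do this without further mention. As in \cite{dum}, we analyze each stage
of an algorithm with the \textit{correct} results of the earlier stages
substituted into it. The block error probability is at most the sum of the
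failure probabilities so obtained.

Let $y$ be a received vector of $\RM{m}{r}$ with residual $\varepsilon$,
and let $e_1,\dots,e_m$ be the unit vectors. The $n/2$ products
$y(x)y(x+e_i)$ form a received vector of $\RM{m-1}{r-1}$ with residual
$\varepsilon^2$. Its polynomial $f(x)+f(x+e_i)$ carries the coefficients of
all monomials of $f$ that contain $x_i$. We call this a \textsf{left step}.
It preserves $d$. The \textsf{right step} is the following.\smallskip

\begin{lemma}\label{right}
Let $q=2^s$ and $q\varepsilon^2\leq1/4$. Suppose that the coefficients of
all monomials containing one of $x_1,\dots,x_s$ are known. Then
$O(n\log n)$ operations give a received vector of $\RM{m-s}{r}$ with
polynomial $f(0,\dots,0,x_{s+1},\dots,x_m)$ and residual
$\varepsilon\sqrt q/2$.
\end{lemma}

\pf{Proof} Remove the known monomials from $y$. This leaves $q$ independent
copies of each symbol of the shorter codeword. Take their majority, with
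ties broken at random. Let $S$ be the sum of $q$ independent uniform signs,
and let $\theta=\operatorname{artanh}\varepsilon\geq\varepsilon$. Signs
with mean $\varepsilon$ have density $(1-\varepsilon^2)^{q/2}e^{\theta S}$
relative to uniform signs. So the majority has residual
\[
(1-\varepsilon^2)^{q/2}\,\E\sinh(\theta|S|)\geq\sqrt{3/4}\,\varepsilon\,\E|S|.
\]
By H\"older's inequality,
$\E|S|\geq(\E S^2)^{3/2}(\E S^4)^{-1/2}\geq\sqrt{q/3}$.\eop

\section{Recursive decoding with short lists}

We begin with $r=2$ and $\varepsilon^4=cm/d$, where $c>(\ln2)/2$. Since $f$
is quadratic, there is a linear map $B$ such that
\[
f(x)+f(x+a)=Ba\cdot x+f(a)+f(0),\qquad Ba\cdot a=0.
\]
For $a\neq0$ and $b\cdot a=0$, put
\[
Y(a,b)=\sqrt{2/n}\sum_{\{x,x+a\}}(-1)^{b\cdot x}y(x)y(x+a),
\]
where the sum runs over $n/2$ unordered pairs. This variable has variance
at most $1$. Its mean is $0$ if $b\neq Ba$, whereas
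\begin{equation}
\E\,Y(a,Ba)=(-1)^{f(a)+f(0)}\sqrt{2cm}.\label{peak}
\end{equation}
Fix $\gamma$ with $1/2<\gamma<c/\ln2$, and define the lists
\[
L_a=\{b:\ b\cdot a=0,\ |Y(a,b)|\geq\tau\},\qquad\tau=\sqrt{2\gamma\ln n}.
\]
A linear map $B'$ from a subspace $U$ to $\F^m$ is \textsf{admissible} if
$B'a\in L_a$ for all nonzero $a\in U$. Let $V$ be a subspace with basis
$a_1,a_2,a_3$.

\alg{Algorithm $\Lambda(V)$.\smallskip

1. Find the seven lists $L_a$, $a\in V\setminus\{0\}$, by fast Hadamard
transforms. Abort if one of them has more than $\sqrt n$ elements.\smallskip

2. Search $L_{a_1}\times L_{a_2}$ for all admissible maps on
$\langle a_1,a_2\rangle$. Abort if there are more than $\sqrt n$.\smallskip

3. Extend each of these maps by each element of $L_{a_3}$. Output an
admissible map on $V$, if there is one.}

Steps 2 and 3 test at most $n$ candidates each, by table lookups. So the
complexity is $O(n\log n)$.\smallskip

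\begin{lemma}\label{tail}
Take $j$ distinct nonzero vectors $a\in V$ and, for each of them, a vector
$b_a\neq Ba$. The probability that $b_a\in L_a$ for all these $a$ is at
most $n^{-j\gamma+o(1)}$, uniformly in the choice of the vectors.
\end{lemma}

\pf{Proof} We may assume that $b_a\cdot a=0$. The event implies that
$S=\sum_a\sigma_aY(a,b_a)\geq j\tau$ for one of the $2^j$ choices of signs
$\sigma_a$. Fix the signs; then $\E S=0$. The sum $S$ involves $jn/2$
distinct pairs of positions, and each pair meets at most $12$ others. The
products over two pairs that meet have covariance at most $\varepsilon^2$
in absolute value. Hence $\Var S\leq j+O(\varepsilon^2)$. Different cosets
of $V$ contribute independent terms of size $O(n^{-1/2})$ to $S$.
Bernstein's inequality now gives
\[
\Pr\{S\geq j\tau\}\leq
\exp\Big\{-\frac{j^2\tau^2}{2j+O(\varepsilon^2+\tau n^{-1/2})}\Big\}
=n^{-j\gamma+o(1)}.
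\]
\eop

\begin{lemma}\label{lam}
Algorithm $\Lambda(V)$ outputs the restriction of $B$ to $V$ with
probability $1-o(1)$.
\end{lemma}

\pf{Proof} Since $\sqrt{2cm}-\tau\to\infty$, Chebyshev's inequality shows
that $B$ is admissible on $V$ with probability $1-o(1)$. On a fixed
subspace of dimension $s\leq3$, there are $O(n^i)$ maps $B'$ such that
$B'+B$ has rank $i$. Each differs from $B$ at $2^s-2^{s-i}$ points. By
Lemma \ref{tail}, the expected number of wrong admissible maps is at most
$n^{o(1)}$ times
\[
n^{1-\gamma}\quad(s=1),\qquad n^{1-2\gamma}+n^{2-3\gamma}\quad(s=2),\qquad
n^{1-4\gamma}+n^{2-6\gamma}+n^{3-7\gamma}\quad(s=3).
\]
As $\gamma>1/2$, these expectations are $o(\sqrt n)$, $o(\sqrt n)$, and
$o(1)$. By Markov's inequality, with probability $1-o(1)$ the algorithm
does not abort and finds no wrong map in Step 3.\eop

\pf{Proof of Theorem \ref{th1}} We use induction on $r$. First we find the
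coefficients of all monomials that contain one of $x_1,\dots,x_6$.

For $r=2$, run $\Lambda$ on $\langle e_1,e_2,e_3\rangle$ and on
$\langle e_4,e_5,e_6\rangle$. This gives $Be_i$ for $i\leq6$. By
(\ref{peak}), the sign of $Y(e_i,Be_i)$ gives $f(e_i)+f(0)$ with
probability $1-o(1)$. Thus $f(x)+f(x+e_i)$ is known.

For $r\geq3$, make a left step along each of $e_1,\dots,e_6$. The new
residual satisfies $(\varepsilon^2)^{2^{r-1}}=cm/d$, so the induction
hypothesis applies to these six vectors.

Now apply Lemma \ref{right} with $q=64$. We obtain a received vector of
$\RM{m-6}{r}$ with distance $d/64$ and residual $4\varepsilon$, where
\[
(4\varepsilon)^{2^r}d/64\geq4cm,\qquad4c>\ln4.
\]
By (\ref{dumer}), algorithm $\Phi_r^{m-6}$ finds the remaining
coefficients. In total there is a bounded number of stages. Each has
complexity $O(n\log n)$ and vanishing failure probability.\eop

\textit{Discussion.} The first biorthogonal code met by $\Phi_r^m$ carries
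$m-r+2$ bits. Its $2d$ symbols have total capacity $(1+o(1))cm/\ln2$. By
Fano's inequality, this code cannot be decoded on its own if $c<\ln2$. So
no sharper analysis of $\Phi_r^m$ could give Theorem \ref{th1}. This
answers, for lists of size $\sqrt n$, the question in \cite{dum} of whether
intermediate lists can give an asymptotic gain.

\section{Analysis of iterative amplification}

In this section, $\cw$ is a fixed codeword of $\RM{M}{2}$ and
$N=2^M\to\infty$. The inner product $\langle\cdot,\cdot\rangle$ and the
norm $\|\cdot\|$ are the usual ones on $\mathbb{R}^N$.

\subsection{Independent copies}

The following device is a form of the cloning used in \cite{bbh}.\smallskip

\begin{lemma}\label{clone}
Let $\theta_1,\dots,\theta_l>0$ and $\sum\theta_i\leq\varepsilon<1$. In
$O(lN)$ operations, a received vector with residual $\varepsilon$ can be
converted into $l$ independent received vectors for the same codeword, with
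residuals $\theta_1,\dots,\theta_l$.
\end{lemma}

\pf{Proof} For $z\in\{\pm1\}^l$, put
\[
\pi_\pm(z)=\prod_i\frac{1\pm\theta_iz_i}{2},\qquad\pi=\frac{\pi_++\pi_-}{2},
\qquad\lambda(z)=\frac{\pi_+(z)-\pi_-(z)}{2\pi(z)}
=\tanh\sum_iz_i\operatorname{artanh}\theta_i.
\]
Then $\pi$ is even and $\lambda$ is odd. Also $|\lambda|\leq\varepsilon$,
since $\tanh$ is subadditive on $[0,\infty)$. For each position $x$, draw
$z$ from $\pi$. Output $z$ with probability
$(1+y(x)\lambda(z)/\varepsilon)/2$, and $-z$ otherwise. Given $y(x)$, the
output has distribution $\pi\cdot(1+y(x)\lambda/\varepsilon)$. If
$\cw(x)=\pm1$, averaging over $y(x)$ gives
$\pi\cdot(1\pm\lambda)=\pi_\pm$.\eop

\subsection{Recalculation of an estimate}

An \textsf{estimate} is any nonzero $g\in\mathbb{R}^N$. Its
\textsf{quality} is
\[
u(g)=\frac{\langle g,\cw\rangle}{N^{1/4}\|g\|}.
\]
For $x,h_1,h_2,h_3\in\F^M$ and $\omega\in\F^3$, write
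$x_\omega=x+\sum_i\omega_ih_i$. Let $\Omega=\{001,110,101,011,111\}$. Given
five independent received vectors $y_\omega$, $\omega\in\Omega$, we replace
$g$ by
\begin{equation}
g'(x)=\sum_{h_1,h_2,h_3}g(x+h_1)\,g(x+h_2)\prod_{\omega\in\Omega}
y_\omega(x_\omega).\label{cube}
\end{equation}
For fixed $h_3=a$, the sum is $y_{001}(x+a)$ times the convolution of the
three functions
\[
g(v)y_{101}(v+a),\qquad g(v)y_{011}(v+a),\qquad y_{110}(v)y_{111}(v+a).
\]
So fast Hadamard transforms give $g'$ in $O(N^2\log N)$ operations.\smallskip

\begin{lemma}\label{amp}
Let $g$ be a fixed unit vector of quality $u$. Let every $y_\omega$ have
residual $\theta=\beta N^{-1/4}$, where $0<\beta\leq1$, and put
$A=\beta^5u^2$. Then
\begin{equation}
\E g'(x)=AN^{1/4}\cw(x),\qquad\Var g'(x)\leq31N,\qquad
\Var\langle g',\cw\rangle\leq26N^{5/2}+5A^2N^2/\beta^2.\label{mom}
\end{equation}
\end{lemma}

\pf{Proof} Third derivatives of a quadratic polynomial vanish. Hence
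$\prod_{\omega\in\F^3}\cw(x_\omega)=1$ for all $x,h_1,h_2,h_3$. If $g$ and
all $y_\omega$ are multiplied by $\cw$, then so is $g'$. We may therefore
assume that $\cw\equiv1$. Then $\sum_xg(x)=uN^{1/4}$ and
$\E g'(x)=\theta^5N(uN^{1/4})^2=AN^{1/4}$.

Write $y_\omega=\theta+z_\omega$. Then $g'-\E g'$ is the sum, over the $31$
nonempty sets $J\subseteq\Omega$, of
\[
g_J(x)=\theta^{5-|J|}\sum_{h_1,h_2,h_3}g(x+h_1)g(x+h_2)
\prod_{\omega\in J}z_\omega(x_\omega).
\]
The monomials $\prod_{\omega\in J}z_\omega(v_\omega)$, taken over all $J$
and all positions $v_\omega$, are orthogonal and have second moments at
most $1$.

Fix $x$, and let $J$ span a linear space of dimension $i$. Each monomial
arises in $g_J(x)$ from at most $N^{3-i}$ triples $(h_1,h_2,h_3)$. The sum
of $g^2(x+h_1)g^2(x+h_2)$ over all triples is $N$. By the Cauchy-Schwarz
inequality,
\[
\E g_J^2(x)\leq\theta^{10-2|J|}N^{3-i}\cdot N\leq N.
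\]
The last step uses $\theta^4N\leq1$ and $|J|\leq1,3,5$ for $i=1,2,3$,
respectively. This proves the first variance bound.

Next we sum over $x$. Let $i'$ be the largest number of affinely
independent points in $J$. Each monomial now arises from at most
$N^{4-i'}$ quadruples $(x,h_1,h_2,h_3)$. The same argument gives
\[
\E\Big(\sum_xg_J(x)\Big)^2\leq\theta^{10-2|J|}N^{4-i'}\cdot N^2.
\]
For $|J|=2,3,4,5$ we have $i'\geq2,3,3,4$, respectively. So each of these
$26$ sets contributes at most $N^{5/2}$. If $J=\{\omega\}$, then the points
$\omega,100,010$ are affinely independent. Hence every $z_\omega(v)$ has
coefficient $\theta^4N(uN^{1/4})^2=AN^{1/2}/\beta$ in $\sum_xg_J(x)$. Each
of these five sets contributes at most $A^2N^2/\beta^2$.\eop

Let $K>0$ and $A>0$. By (\ref{mom}) and the inequalities of Markov and
Chebyshev, we have $\|g'\|\leq AN^{3/4}+KN$ and
$\langle g',\cw\rangle\geq AN^{5/4}/2$, except with probability at most
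\begin{equation}
31/K^2+104/A^2+20/(\beta^2\sqrt N).\label{fail}
\end{equation}
When both bounds hold,
\begin{equation}
u(g')\geq\tfrac14\min\{N^{1/4},\ \beta^5u^2/K\}.\label{gain}
\end{equation}

\subsection{Iteration}

Each step squares the quality. This outweighs a geometric decrease of
$\beta$, and so the total residual used by all steps stays $O(N^{-1/4})$.
Put $s=\lceil\log_2M\rceil$.

\alg{Algorithm $\Gamma$, for residual $2^{21}N^{-1/4}$.\smallskip

1. By Lemma \ref{clone}, form one received vector $g_0$ with residual
$2^{20}N^{-1/4}$, and five received vectors with residual $2^{-j}N^{-1/4}$
for each $j=1,\dots,s+1$.\smallskip

2. For $j=1,\dots,s+1$, obtain $g_j$ from $g_{j-1}/\|g_{j-1}\|$ by rule
(\ref{cube}), using the five vectors of index $j$. Abort if
$g_j=0$.\smallskip

3. Apply Reed's algorithm \cite{ree} to the signs of $g_{s+1}$.}

\begin{lemma}\label{gam}
Algorithm $\Gamma$ has complexity $O(N^2M\log M)$ and, for large $N$,
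outputs $\cw$ with probability at least $1/2$.
\end{lemma}

\pf{Proof} The residuals in Step 1 sum to at most $(2^{20}+5)N^{-1/4}$, so
Lemma \ref{clone} applies. We claim that, with probability at least
$11/12-o(1)$,
\begin{equation}
u(g_j)\geq\min\{N^{1/4}/4,\ 2^{2^j+6j+18}\},\qquad j=0,\dots,s.\label{ind}
\end{equation}
For $j=0$, Chebyshev's inequality gives $u(g_0)\geq2^{19}$ with probability
$1-o(1)$.

Condition on a vector $g_{j-1}$ that satisfies (\ref{ind}). It is
independent of the five vectors of index $j$. Take $\beta=2^{-j}$ and
$K=2^{j+4}$. Since $2^j\leq2M$, for large $N$ we have
$A=2^{-5j}u^2(g_{j-1})\geq2^{j+5}$. So (\ref{fail}) is at most
$4^{-j-1}+O(M^2/\sqrt N)$. These probabilities sum to at most $1/12+o(1)$.
Outside the exceptional event, (\ref{gain}) gives
\[
u(g_j)\geq\min\{N^{1/4}/4,\ 2^{-6j-6}u^2(g_{j-1})\}.
\]
If $u(g_{j-1})\geq N^{1/4}/4$, the second term exceeds the first for large
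$N$. Otherwise its binary logarithm is at least
$2(2^{j-1}+6j+12)-6j-6=2^j+6j+18$. This proves the claim.

As $2^s\geq M$, we obtain $u(g_s)\geq N^{1/4}/4$. In the last step,
$A\geq(4M)^{-5}\sqrt N/16$. By (\ref{mom}), each position satisfies
$g_{s+1}(x)\cw(x)\leq0$ with probability at most $31\sqrt N/A^2=o(1)$. So
with probability $1-o(1)$ there are fewer than $N/8$ such positions. This
is less than half the code distance, and Reed's algorithm corrects all of
them.\eop

\subsection{Repeated trials}

Lemma \ref{gam} leaves a constant failure probability. Repeated trials on
the \textit{same} received vector remove it. We use the reverse
hypercontractive inequality of Mossel, Oleszkiewicz, and Sen \cite{mos}. On
a product of finite probability spaces, let the operator $T$ keep each
coordinate with probability $\kappa$ and resample it otherwise. If $q<p<1$
and $\kappa\leq(1-p)/(1-q)$, then every positive function $F$ satisfies
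\begin{equation}
\|TF\|_q\geq\|F\|_p,\qquad\text{where }\|F\|_p=(\E F^p)^{1/p}.\label{mos}
\end{equation}

\begin{lemma}\label{rep}
Let $y$ have residual $\eta=2^{22}N^{-1/4}$. In one trial, flip each symbol
of $y$ with probability $1/4$ and run $\Gamma$. For large $N$, the
probability that none of $R$ independent trials outputs $\cw$ is at most
$2R^{-1/7}$.
\end{lemma}

\pf{Proof} Let $G(y)$ be the success probability of a trial, given $y$. By
Lemma \ref{gam}, $\E G\geq1/2$. For the analysis only, we split the
flipping into two memoryless channels. The first is the operator $T$ with
$\kappa=3/4$ for the distribution of $y$. Its output $\tilde y$ has
conditional mean $3y/4+\eta\cw/4$. The second maps $\tilde y$ to a vector
of signs with conditional mean $\frac23(\tilde y-\eta\cw/4)$, whose entries
lie strictly between $-1$ and $1$. The composition has conditional mean
$y/2$, as required.

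Thus $G=TF$, where $F(\tilde y)$ is the success probability given
$\tilde y$. Here $0<F\leq1$ and $\E F=\E G\geq1/2$. Inequality (\ref{mos})
with $p=1/7$ and $q=-1/7$ gives $\E G^{-1/7}\leq1/\E F^{1/7}\leq2$.
Finally, $(1-G)^R\leq e^{-RG}\leq(RG)^{-1/7}$.\eop

\section{Threshold of the iterative algorithm}

\pf{Proof of Theorem \ref{th2}} Take $C=2^{90}$. For each set of $r-2$
variables, make left steps along these variables. This gives a received
vector $y'$ of a second-order code with length $4d$, distance $d$, and
residual
\[
\eta=\varepsilon^{2^{r-2}},\qquad\eta^4=C2^{-t}/d.
\]
Since $t\leq(1-\delta)m$, we have $2^t\eta^2\to0$ and
$\eta^2d\geq2^{(\delta m-r)/2}$.

To decode $y'$, try all values of the coefficients of the monomials that
contain one of its first $t$ variables. There are at most $n^t$ guesses.
For each guess, apply Lemma \ref{right} with $q=2^t$. For the correct
guess, the result has length $N=4d/2^t\to\infty$ and residual
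\[
\eta2^{t/2}/2=(C/4)^{1/4}N^{-1/4}=2^{22}N^{-1/4}.
\]
For each guess, run $R=m^{7r}$ trials of Lemma \ref{rep}. Combine every
output with its guess to form a candidate codeword of length $4d$. The
correct codeword is missing from the candidates with probability at most
$2m^{-r}$.

Select the candidate closest to $y'$. By Hoeffding's inequality and the
union bound over the whole second-order code, some wrong codeword is as
close as the correct one with probability at most
$2^{m^2}\exp(-\eta^2d/2)$.

There are at most $m^{r-2}$ sets of variables. So with probability $1-o(1)$
we obtain all coefficients of degree $r-2$ or more. The remaining ones are
found by Reed's majority votes, in order of decreasing degree. A
coefficient of degree $j<r-2$ receives $n/2^j\geq d$ independent votes with
residual $\varepsilon^{2^j}\geq\eta$. It is therefore wrong with
probability at most $\exp(-\eta^2d/2)$. The total error probability
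vanishes, and the total complexity is $n^{t+2}m^{O(r)}$.\eop

\section{Limits of low-degree decoding}

\subsection{The rank of a parity check}

A set $X\subseteq\F^m$ is a \textsf{check} if $\sum_{x\in X}f(x)=0$ for all
$f$ of degree at most $r$. Checks are the supports of the words of the dual
code, so a nonempty check has at least $2^{r+1}$ points. Let
$\operatorname{rk}X$ be the largest number of affinely independent points
in $X$, and put
\[
\rho=(r+2)/2^{r+1}\leq1/2.
\]
We need the theorem of Brace and Daykin \cite{bd}. Let $l>r\geq2$, and let
$\mathcal F$ be a family of subsets of $\{1,\dots,l\}$. Suppose that the
members of $\mathcal F$ together cover $\{1,\dots,l\}$, but no $r$ or fewer
of them do. Then $|\mathcal F|\leq\rho2^l$.\smallskip

\begin{lemma}\label{rank}
Every check satisfies $\operatorname{rk}X\leq\rho|X|$.
\end{lemma}

\pf{Proof} Build a binary tree with root $X$. Split each node that has two
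or more points by an affine function that is not constant on it. The leaves
are the points of $X$. Order the two children of each node by an
independent fair coin. This gives a random order on $X$. Call a point a
\textsf{leader} if it is not in the affine hull of the points before it.
Every order has exactly $\operatorname{rk}X$ leaders.

Fix $x\in X$. Let $X_1,\dots,X_l$ be the siblings of the nodes on the path
from the root to $x$. They partition $X\setminus\{x\}$. The points before
$x$ form the set $X_I=\bigcup_{i\in I}X_i$, where $I$ is a uniformly random
subset of $\{1,\dots,l\}$. Let $\mathcal F$ consist of those $I$ for which
some affine function equals $1$ at $x$ and $0$ on $X_I$. Then $x$ is a
leader if and only if $I\in\mathcal F$.

By construction of the tree, $\mathcal F$ contains every singleton. Suppose
that $r$ or fewer members of $\mathcal F$ cover $\{1,\dots,l\}$. The
product of their affine functions has degree at most $r$, equals $1$ at
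$x$, and vanishes on the rest of $X$. This is impossible for a check. In
particular $l>r$, and the Brace-Daykin theorem shows that $x$ is a leader
with probability at most $\rho$. Summing over $x$ completes the proof.\eop

Equality holds for a flat of dimension $r+1$. For $r=2$, the lemma is the
familiar bound on the dimension of a self-orthogonal code. A related
dimension bound for divisible codes is due to Ward \cite{war}.

Let $A_w$ be the number of checks of size $w\geq1$, and put
$i=\lfloor\rho w\rfloor$. By Lemma \ref{rank}, each such check lies in the
affine hull of $i$ points, and this hull has at most $2^i$ elements. Hence
\begin{equation}
A_w\leq n^i2^{iw}\leq(n2^w)^{\rho w}.\label{aw}
\end{equation}

\subsection{Correlation with the information bits}

\pf{Proof of Theorem \ref{th3}} Put $\sigma=2\alpha-\rho>0$,
$\delta=\sigma/4$, and $D=\delta m$. For $w\leq2D$ we have
$(n2^w)^\rho\leq n^{\rho+\delta}$. By (\ref{aw}), for large $n$,
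\[
\zeta\overset{\text{def}}{=}\sum_{1\leq w\leq2D}A_w(2\varepsilon^2)^w
\leq\sum_{w\geq8}(2n^{-3\sigma/4})^w\leq n^{-4\sigma}.
\]
For a set $S$ of positions, write $y^S=\prod_{x\in S}y(x)$, and let $a_S$
be the linear form $f\mapsto\sum_{x\in S}f(x)$. The monomials $y^S$ are
orthonormal under $\E_0$. For any linear form $a$, including $a=0$,
\begin{equation}
\E\,(-1)^{a(f)}y^S=
\begin{cases}\varepsilon^{|S|},&\text{if }a_S=a,\\0,&\text{otherwise.}
\end{cases}\label{char}
\end{equation}
Let $G$ have degree at most $2D$. Expand it in the monomials $y^S$, and use
(\ref{char}) with $a=0$ and the Cauchy-Schwarz inequality. This gives
\begin{equation}
|\E G-\E_0G|\leq(\zeta\Var_0G)^{1/2},\label{cs}
\end{equation}
which proves (\ref{det}). Next take $G=P^2$. Bonami's inequality
\cite[Ch.~9]{od} states that $\E_0P^4\leq9^D(\E_0P^2)^2$. Since
$3^D\sqrt\zeta\leq n^{\sigma/2-2\sigma}\to0$, inequality (\ref{cs}) yields
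\begin{equation}
\E P^2\geq\tfrac12\E_0P^2.\label{norm}
\end{equation}

Now define
\[
W(a)=\sum_{|S|\leq D,\ a_S=a}\varepsilon^{2|S|}.
\]
Then $W(0)\leq1+\zeta\leq2$. Let $W=W(a^*)$ be the largest value of $W(a)$
over $a\neq0$. Expand $W^2$ as a sum over pairs $(S,S')$ with
$a_S=a_{S'}=a^*$. These sets are nonempty, so the pairs with $S=S'$
contribute at most $\varepsilon^2W$.

If $S\neq S'$, their symmetric difference $X$ is a nonempty check of size
at most $2D$. The pair is determined by $X$, by the subset $S\setminus S'$
of $X$, and by $I=S\cap S'$. It contributes $\varepsilon^{2|X|+4|I|}$. Once
$S\setminus S'$ is chosen, the form $a_I=a^*+a_{S\setminus S'}$ is fixed.
So the sum of $\varepsilon^{4|I|}$ over $I$ is at most $W+2$. There are at
most $2^{|X|}$ choices of $S\setminus S'$. Therefore
\[
W^2\leq\varepsilon^2W+\zeta(W+2),\qquad\text{whence}\qquad
W\leq\varepsilon^2+\zeta+\sqrt{2\zeta}\leq2n^{-\sigma}.
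\]
By (\ref{char}), the Cauchy-Schwarz inequality, and (\ref{norm}), every
$a\neq0$ satisfies
\[
|\E\,(-1)^{a(f)}P|\leq(W\,\E_0P^2)^{1/2}\leq2n^{-\sigma/2}(\E P^2)^{1/2}.
\]
This proves (\ref{rec}).\eop

\pf{Proof of Corollary \ref{cor}} The upper bound is (\ref{rec}) with
$a(f)=f(0)$. Now let $\varepsilon=n^{-\alpha}$ and $w=2^{r+1}$.

Take $P=\sum_Xy^{X\setminus\{0\}}$, where $X$ runs over the
$K=\Theta(n^{r+1})$ linear subspaces of dimension $r+1$. These subspaces
are checks. So for each codeword, $\cw(0)P$ has mean $K\varepsilon^{w-1}$.
A given subspace meets $O(Kn^{-j})$ of these subspaces in dimension $j$.
The two corresponding terms are independent if $j=0$, and have covariance
at most $\varepsilon^{2(w-2^j)}$ otherwise. Hence the ratio of the variance
to the squared mean is
\[
O\Big(\sum_{j=1}^{r+1}n^{-j}\varepsilon^{-2(2^j-1)}\Big).
\]
Since $j/(2^j-1)$ decreases in $j$, this ratio vanishes if
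$\alpha<(r+1)/(2^{r+2}-2)$. Then the correlation of $P$ tends to $1$.

Finally, take $P=\sum_Xy^X$ over all $K'=\Theta(n^{r+2})$ flats of
dimension $r+1$. Then $\E P-\E_0P=K'\varepsilon^w$ and $\Var_0P=K'$. If
$\alpha<(r+2)/2^{r+2}$, then $\sqrt{K'}\varepsilon^w\to\infty$, and
(\ref{det}) fails.\eop

\section{Further remarks and open problems}

Theorem \ref{th3} restricts the degree of an estimate, and not the running
time of a decoder. Algebraic algorithms built on RM codes are known to beat
low-degree predictions in other settings \cite{blr}, \cite{mao}. Whether
any polynomial-time algorithm decodes $\RM{m}{2}$ with residual
$n^{-1/4-\delta}$ remains open. For $\delta<1/4$, Theorem \ref{th2} does so
with complexity $n^{4\delta m+O(1)}$.

Two more questions are left unanswered.

- Can the factor $m$ be removed at complexity $n^{1+o(1)}$? Algorithm
$\Lambda$ stops at $\gamma=1/2$, where the product of two list sizes
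reaches $n$.

- What is $\alpha_r$ for $r\geq3$? Equality in Lemma \ref{rank} holds for
unions of affinely independent flats, and in such a union only one flat
involves a given position. A smaller bound on the rank of \textit{minimal}
checks could narrow the interval in Corollary \ref{cor}.

Our results are asymptotic. The constant $C$ was chosen to keep the proofs
short, and we make no claim about moderate lengths.

\end{document}
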